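\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\sln}{\mathfrak{sl}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Graded unitarity and principal $\cW$-algebras of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which simple principal $\cW$-algebras $\cW_k(\g)$ can be graded unitary with a weight-based $R$-filtration. This problem had been treated only for the Virasoro and $\cW_3$ algebras. For simply laced $\g$ we prove that $k$ must be rational. Outside an explicit bounded range of central charges, we show that $(k+h)^{\pm1}=h/(h+u)$, where $u$ is an integer congruent to an exponent modulo the Coxeter number $h$. For $E_8$, and for $\sln_N$ with $N$ prime, this leaves only the Argyres-Douglas minimal models. For non-simply laced $\g$ the outcome is different: every minimal model of sufficiently negative central charge is excluded, even at boundary admissible level.
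\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra of rank $\ell$, with exponents $m_1,\dots,m_\ell$, Coxeter number $h$ and dual Coxeter number $h^\vee$. The principal $\cW$-algebras $\cW^k(\g)$ form a one-parameter family of vertex algebras with free generators in weights $m_i+1$. We write $\cW_k(\g)$ for the simple quotient. At nondegenerate admissible levels these quotients are the minimal models, which are rational \cite{ArII}.

Some minimal models also occur in four dimensions. Every $\mathcal N=2$ superconformal field theory has an associated vertex algebra \cite{B-R}. For $\g$ simply laced and $u$ prime to $h$, the Argyres-Douglas theory of type $(\g,A_{u-1})$ is expected to give $\cW_k(\g)$ at the boundary admissible level $k+h=h/(h+u)$ \cite{CS,XYY}. One would like to understand, within the theory of vertex algebras, why these levels are singled out.

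\subsection{Graded unitarity}
Arabi Ardehali, Beem, Lemos and Rastelli \cite{ABLR} formalized the consequences of four-dimensional unitarity as {\it graded unitarity}. This consists of a conjugation and a good filtration, called the $R$-filtration, on whose successive layers the invariant Hermitian form is definite with alternating signs. No intrinsic description of the filtration is known. For $\cW$-algebras it is usually assumed to be {\it weight-based}, that is, obtained by assigning a degree to each strong generator. The degrees $m_i$ give the prescription for the Macdonald index used in \cite{S,XY}.

Under this assumption, the only possible Virasoro algebras are the $(2,q)$ minimal models \cite{ABLR}. Beem and Kulkarni \cite{BK} computed the vacuum determinant of $\cW_3$ and deduced that only its $(3,q)$ minimal models are possible. They raised the problem of extending this to $\cW_N$, where their resolution by Verma modules becomes much more intricate. The analogous question for simply laced affine vertex algebras was studied type by type by Kulkarni \cite{Ku}.

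\subsection{Main results}
We treat all simple $\g$. Suppose that $\cW_k(\g)\neq\mathbb C$ is graded unitary for a weight-based filtration. The degrees of the generators and the conjugation are arbitrary. If $\g$ is simply laced, the central charge can be written uniquely as
\begin{equation}\label{cu}
c=\ell\Big(1-\frac{(h+1)u^2}{h+u}\Big),\qquad u>1,
\end{equation}
and then $(k+h)^{\pm1}=h/(h+u)$. We prove the following.
\begin{enumerate}
\item The number $u$ is rational (Theorem \ref{thm:rational}).
\item If $u\geq h-1$, then $u$ is an integer congruent to an exponent modulo $h$. In type $D_{2p}$ one interval of length $2$ must be omitted (Theorem \ref{thm:ade}).
\item If $\g=\sln_N$, the degrees are the $m_i$, and $u\geq2$, then $u$ is an integer and neither of $u,N$ divides the other (Theorem \ref{thm:typeA}).
\item If $\g$ is not simply laced and $c$ is sufficiently negative, then up to Feigin-Frenkel duality $k$ belongs to an explicit list of non-admissible levels (Theorem \ref{thm:nsl}).
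\end{enumerate}
For $\sln_2$ and $\sln_3$ the inequality in (2) is automatic, so (2) contains the Virasoro theorem of \cite{ABLR} and the theorem of \cite{BK}. The residue classes in (2) agree with the infinite families found in \cite{Ku} for affine algebras. Statement (4) breaks the pattern of these earlier results, in all of which the boundary admissible levels survive.

These are necessary conditions, and they fall short of a complete classification. We do not construct graded unitary structures. In the bounded range of $u$ not covered by (2) and (3) we prove only rationality. We also leave undecided the non-admissible levels which satisfy our conditions. In (2) there are no such levels for $E_8$, or for $\sln_N$ with $N$ prime.

As in \cite{ABLR,BK,Ku}, the obstruction is the sign of a Gram determinant. We do not use Verma module determinants for the $\cW$-algebra. Instead, we transport the sum formula of Gorelik and Kac \cite{GK} from the affine vacuum module, through either the coset construction or Drinfeld-Sokolov reduction. The first zeros then all come from one representation of $\g$, and their multiplicities can be computed uniformly.

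\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:signs} extracts from graded unitarity a sign condition that is independent of the degrees and of the conjugation. Sections \ref{sec:affine} and \ref{sec:zeros} locate the zeros of the determinants. The main results are proved in Sections \ref{sec:ade}, \ref{sec:irr} and \ref{sec:nsl}.

\section{Principal $\cW$-algebras and graded unitarity}\label{sec:prelim}

\subsection{Root systems}
Let $\Delta$ be the root system of $\g$, with long roots of square length $2$. Let $Q$ be the root lattice, $\rho$ and $\rho^\vee$ the Weyl vector and covector, and $r^\vee$ the lacing number. Sums over $w$ run over the Weyl group, and $\epsilon(w)$ is the sign of $w$. We write $\chi_\lambda$ for the irreducible character of highest weight $\lambda$, and set
$$\hgt\lambda=(\lambda,\rho^\vee),\qquad C(\lambda)=(\lambda,\lambda+2\rho),\qquad \varphi=\prod_{n\geq1}(1-q^n).$$

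Let $\vartheta$ be the dominant short root; in the simply laced case all roots count as short. Then $C(\vartheta)=2h/r^\vee$, and $\vartheta$ is the least nonzero dominant element of $Q$ in the dominance order. So every dominant $\lambda\in Q\setminus\{0,\vartheta\}$ satisfies $\hgt(\lambda-\vartheta)\geq1$, $|\lambda|\geq|\vartheta|$, and
\begin{equation}\label{casgap}
C(\lambda)-C(\vartheta)\geq|\lambda|^2-|\vartheta|^2+\frac{2}{r^\vee}\hgt(\lambda-\vartheta).
\end{equation}

Let $n_a$ be the number of short roots of height $a$. Put $\mu(a)=n_a-n_{a+1}$ for $1\leq a\leq h$, and extend $\mu$ to an $h$-periodic function on $\mathbb Z$. For simply laced $\g$, $\mu(a)$ is the number of exponents congruent to $a$ \cite{Ko}. Otherwise $\mu$ equals $1$ on the residues
\begin{equation}\label{short}
B_\ell:\ \ell,\qquad C_\ell:\ 2,4,\dots,2\ell-2,\qquad F_4:\ 4,8,\qquad G_2:\ 3,
\end{equation}
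and vanishes elsewhere. In all cases $\mu(-a)=\mu(a)$ and $\mu(0)=0$. Also $\mu\leq1$, except that $\mu(h/2)=2$ in type $D_{2p}$.

\subsection{$\cW$-algebras}
It is convenient to use shifted levels. For $t=k+h^\vee\neq0$ we write $\cW(t)=\cW^k(\g)$ and $\overline{\cW}(t)=\cW_k(\g)$. The Virasoro element $L$ has central charge
\begin{equation}\label{ct}
c=\ell-12|\rho-t\rho^\vee|^2/t.
\end{equation}
The weight $n$ subspace is denoted by $\cW(t)[n]$. The graded character is
\begin{equation}\label{chW}
\ch\cW=\varphi^{-\ell}\sum_w\epsilon(w)q^{h_w},\qquad h_w=\hgt(\rho-w\rho).
\end{equation}
Since $\cW(t)[1]=0$, there is a unique invariant bilinear form with $(1,1)=1$, and its radical is the maximal graded ideal \cite{LiI}. If $Y$ is quasi-primary of weight $d$, the adjoint of the mode $Y_n$ is $(-1)^dY_{-n}$.

Similarly, $V(\kappa)$ denotes the universal affine vertex algebra of level $\kappa-h^\vee$, and $\ch V$ its character. We need four results from the literature.

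\begin{thm}[\cite{FF}; \cite{AFO} for all levels]\label{thm:ff}
The algebra $\cW(t)$ for $\g$ is isomorphic to the algebra $\cW(1/(r^\vee t))$ for the Langlands dual of $\g$.
\end{thm}

\begin{thm}[\cite{ACL}, Main Theorem 2]\label{thm:acl}
Let $\g$ be simply laced and $\kappa>0$. The commutant of the diagonal affine algebra in $V(\kappa)\otimes L_1(\g)$ is isomorphic to $\cW(\kappa/(\kappa+1))$.
\end{thm}

\begin{thm}[\cite{ArI}, Main Theorem 2 and Section 9]\label{thm:ar}
Suppose that $2nt/|\beta|^2\notin\mathbb Z$ for all positive roots $\beta$ and all $1\leq n\leq\hgt\beta$. On the block of category $\cO$ containing $V(t)$, the Drinfeld-Sokolov cohomology $H^i$ vanishes for $i\neq0$. The exact functor $H=H^0$ takes the dual Verma module of highest weight $k\Lambda_0$ to the contragredient of a Verma module of $\cW(t)$ of lowest weight $0$.
\end{thm}

The last result was conjectured in \cite{GG}, and was proved using the two-parameter $\cW_\infty$-algebra.

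\begin{thm}[\cite{L}, Section 10]\label{thm:lin}
For distinct integers $M,N\geq2$, the algebra $\overline{\cW}(N/(M+N))$ for $\sln_N$ is isomorphic to the algebra $\overline{\cW}(M/(M+N))$ for $\sln_M$.
\end{thm}

\subsection{Graded unitary structures}
Let $\cV=\overline{\cW}(t)\neq\mathbb C$. Since $\cV$ is purely even and integer graded, the definition of \cite{ABLR,BG} simplifies. The only features we use are the following.
\begin{enumerate}
\item There is an antilinear involutive automorphism $\tau$ fixing $L$.
\item There is an exhaustive filtration $\mathbb C1=F_0\subseteq F_1\subseteq\cdots$ by $\tau$-stable graded subspaces, with $L\in F_1$. For $a\in F_R$ and $b\in F_S$, the product $a_{(n)}b$ lies in $F_{R+S}$, and it lies in $F_{R+S-1}$ if $n\geq0$.
\item The Hermitian form $(-1)^R(\tau a,b)$ is positive definite on the orthogonal complement of $F_{R-1}$ in $F_R$.
\end{enumerate}
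The structure is {\it weight-based} if there are elements $X^i\in F_{R_i}$ of weight $m_i+1$, for $1\leq i\leq\ell$, whose classes in $F_{R_i}/F_{R_i-1}$ generate $\gr^F\cV$ as a differential algebra. The $R_i$ are its {\it degrees}.

Applying (3) to $L$ gives $c<0$. For simply laced $\g$, \eqref{ct} reads $c=\ell-\ell h(h+1)(t+t^{-1}-2)$, so $t$ is real and positive. By Theorem \ref{thm:ff} we may then assume that
\begin{equation}\label{tu}
t=\frac{h}{h+u}=\frac{\kappa}{\kappa+1},\qquad \kappa=\frac hu,
\end{equation}
with $u>1$ as in \eqref{cu}.

\section{Signs of Gram determinants}\label{sec:signs}

Let $X=(X^1,\dots,X^\ell)$ be a system of homogeneous free generators of $\cW(t)$. We denote by $D_j(X)$ the Gram determinant of the invariant bilinear form in the corresponding PBW basis of $\cW(t)[j]$. For each weight $d$ of a generator, define $N_d(j)$ by
\begin{equation}\label{Nd}
\sum_jN_d(j)q^j=\ch\cW\cdot\sum_{a\geq d}\frac{q^a}{1-q^a}.
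\end{equation}
This counts the occurrences of one fixed generator of weight $d$ in the PBW monomials of weight $j$. In particular $N_d(d)=1$, and $N_d(j)=0$ for $j<d$.

\begin{lemma}\label{lem:change}
Let $X,X'$ be two systems of free generators. Let $a_d$ be the determinant of the matrix expressing the weight $d$ members of $X'$ through those of $X$, modulo products and derivatives. Then
$$D_j(X')=D_j(X)\prod_da_d^{2N_d(j)}.$$
\end{lemma}

\begin{proof}
We compute the determinant of the change of PBW basis in the associated graded algebra of Li's filtration \cite{LiII}, which is the differential polynomial ring on $X$. There the substitution $X\mapsto X'$ is block triangular with respect to polynomial degree. Its diagonal blocks are induced by its linear part, so its determinant in weight $j$ is $\prod_da_d^{N_d(j)}$.
\end{proof}

We call $\cW(t)$ {\it $n$-positive} if it has a system of free generators with $D_j(X)>0$ for all $j\leq n$. This property depends only on the isomorphism class of $\cW(t)$.

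\begin{lemma}\label{lem:gu}
Suppose that $\overline{\cW}(t)$ has a weight-based graded unitary structure, and that the form on $\cW(t)$ is nondegenerate in weights at most $n$. Then $\cW(t)$ is $n$-positive. More precisely, in weights at most $n$ one can use generators $(\sqrt{-1})^{R_i}X^i$ with $\tau X^i=X^i$.
\end{lemma}

\begin{proof}
In weights $j\leq n$ the algebra $\cV=\overline{\cW}(t)$ agrees with $\cW(t)$. Counting dimensions shows that in this range $\gr^F\cV$ is freely generated by the classes of the $X^i$. Since $\tau$ preserves both gradings, we may replace these classes by $\tau$-fixed generators of the same bidegrees, and lift them to $\tau$-fixed elements $X^i\in F_{R_i}$. We complete these arbitrarily, in weights above $n$, to a system $X$ of free generators.

The PBW monomials of weight $j\leq n$ form a $\tau$-fixed basis adapted to $F$. By (3), $D_j(X)$ is real with sign $\prod_i(-1)^{R_iN_{m_i+1}(j)}$. By Lemma \ref{lem:change}, multiplying $X^i$ by $(\sqrt{-1})^{R_i}$ removes this sign.
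\end{proof}

The next lemma is a real version of the well known generalized free field limit; compare \cite{BW,CLII}.

\begin{lemma}\label{lem:limit}
Fix $n$. For all sufficiently small $t>0$, the algebra $\cW(t)$ is $n$-positive. More precisely, one can use generators $\sqrt{-1}\,Y^i$, where the $Y^i$ lie in a real form of $\cW(t)$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:ff} we may let $t\to+\infty$ instead. The Miura map embeds $\cW(t)$ in a Heisenberg algebra, whose generators we normalize by $b^x(z)b^y(w)\sim t^{-1}(x,y)(z-w)^{-2}$. There are free generators $Y^i$ which are differential polynomials in $b$, with coefficients in $\mathbb R(t)$ regular at $t=\infty$, and which tend to the generators of the classical $\cW$-algebra \cite[Chapters 15 and 16]{FBZ}.

Let $e,f$ belong to a principal $\sln_2$-triple. For the classical generators we take the coordinates of the $\g^e$-valued field $v$ such that $\partial+f+v$ is equivalent to $\partial+f+b$ under a unipotent gauge transformation. These are quasi-primary. The operator $L_1$ has coefficients regular at $t=\infty$, so by projecting to $\ker L_1$ we may take the $Y^i$ quasi-primary as well.

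To first order in $b$, the gauge equivalence says that $b-v$ is the image of an $\mathfrak n_+$-valued field under $\partial+\operatorname{ad}f$. Solve this equation in each summand of an orthogonal decomposition of $\g$ under the principal $\sln_2$. The linear part of the $i$th classical generator is then $\partial^{m_i}b^{x_i}$, where $x_1,\dots,x_\ell$ is an orthogonal basis of the real Cartan subalgebra. In terms of the level one currents $J=\sqrt t\,b$, we get
$$\sqrt t\,Y^i=\partial^{m_i}J^{x_i}+O(t^{-1/2}).$$

The entries of the Gram matrices are, up to sign, vacuum coefficients of products of modes of the generators. They therefore converge to the corresponding coefficients for the fields $\partial^{m_i}J^{x_i}$. For $Y=\partial^mJ^x$ and $a>m$,
$$[(-1)^{m+1}Y_a,Y_{-a}]=-(a-m)(a-m+1)\cdots(a+m)\,|x|^2<0.$$
So the limiting Gram matrices are diagonal, and a monomial with $s$ factors has norm of sign $(-1)^s$. Multiplying each generator by $\sqrt{-1}$ makes all these norms positive.
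\end{proof}

\begin{lemma}\label{lem:compare}
Let $n\geq h$, and suppose that $\cW(t)$ and $\cW(t')$ are $n$-positive. Choose any real forms of them, and let $s_j,s_j'$ be the signs of the Gram determinants in real bases of weight $j$. Then there is a set $S$ of generator weights such that
$$s_js'_j=(-1)^{\sum_{d\in S}N_d(j)},\qquad j\leq n.$$
The set $S$ is determined by the products $s_js'_j$ with $j\leq h$. In particular, if $s_j=s_j'$ for all $j\leq h$, then $s_n=s_n'$.
\end{lemma}

\begin{proof}
Choose free generators in the real form of $\cW(t)$. By Lemma \ref{lem:change}, there are complex numbers $\xi_d$ of modulus $1$ with $s_j=\prod_d\xi_d^{N_d(j)}$ for $j\leq n$. Taking $j=d$ and using induction on $d\leq h$, we see that $\xi_d=\pm1$, and that $\xi_d$ is determined by $s_2,\dots,s_d$. The same applies to $\cW(t')$. Let $S=\{d\mid\xi_d\neq\xi'_d\}$.
\end{proof}

\section{The affine vacuum module}\label{sec:affine}

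Let $A=\mathbb C[[\varepsilon]]$, and let $V_A$ be the vacuum module over $A$ at shifted level $\kappa+\varepsilon$. Let $V_A^\sharp\supseteq V_A$ be the dual lattice for the invariant form, and put $T(\kappa)=V_A^\sharp/V_A$. Its character, defined using lengths of $A$-modules, records the orders of vanishing of the Shapovalov determinants at $\kappa$. Multiplication by $\varepsilon^i$ embeds the layer $\ker\varepsilon^i/\ker\varepsilon^{i-1}$ of $T(\kappa)$ in $V(\kappa)$.

For $j\geq1$ and dominant $\lambda\in Q$, define integers $c(\lambda,j)$ by
\begin{equation}\label{clj}
\sum_\lambda c(\lambda,j)\chi_\lambda=\sum_{r\mid j}\sum_{\alpha\in\Delta}e^{r\alpha}.
\end{equation}
The following is a form of the determinant formula of \cite{GK}. We include a short proof, by the degree argument of \cite{KK}.

\begin{lemma}\label{lem:gk}
For $\kappa\neq0$,
$$\ch T(\kappa)=\ch V\cdot\sum_{C(\lambda)=2\kappa j}c(\lambda,j)\chi_\lambda q^j.$$
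\end{lemma}

\begin{proof}
The Shapovalov determinant of a weight space is a polynomial in $\kappa$. Its degree is the total number of factors in the PBW monomials of that weight. Counting its zeros gives
$$\sum_{\kappa\in\mathbb C}\ch T(\kappa)=\ch V\cdot\sum_{m,r\geq1}q^{mr}\Big(\ell+\sum_{\alpha\in\Delta}e^{r\alpha}\Big).$$
The affine Casimir operator vanishes on $V(\kappa)$. On a highest weight module with highest weight $\lambda$ in degree $j$, it acts by $C(\lambda)-2\kappa j$. Expand the characters of the layers of $T(\kappa)$ in characters of Weyl modules. It follows that $\ch T(\kappa)/\ch V$ involves only terms $\chi_\lambda q^j$ with $j\geq1$ and $C(\lambda)=2\kappa j$. Each pair $(\lambda,j)$ belongs to exactly one $\kappa$, and $\lambda=0$ belongs to $\kappa=0$.
\end{proof}

\begin{lemma}\label{lem:mu}
We have $c(\vartheta,j)=\mu(j)$ for all $j\geq1$.
\end{lemma}

\begin{proof}
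We differentiate a formula of Bazlov and Ion \cite{Ba,I}, whose derivation we recall. Let
$$K=\prod_a\frac{1-e^a}{1-ze^a},$$
where $a$ runs over the positive real affine roots and $e^\delta=q$. Put $\langle f\rangle=\operatorname{CT}(fK)/\operatorname{CT}(K)$, where CT is the constant term on the finite torus.

For a simple affine root $a$, the series $K(1-ze^a)/(1-e^a)$ is invariant under the reflection in $a$. An anti-invariant series has constant term zero. Applying this to $e^{\beta-a}(1-ze^a)K$ and $(1+e^{-a})(1-ze^a)K$ gives
$$\langle e^{\beta-a}\rangle=z\langle e^\beta\rangle\ \text{ if }(\beta,a^\vee)=1,\qquad \langle e^{-a}\rangle-z\langle e^a\rangle=z-1.$$
For the finite simple roots, the first relation expresses the values on all short roots through $\langle e^{\pm\vartheta}\rangle$. The second relation for a short simple root gives one equation for these two unknowns. The affine simple root gives another: use the second relation if $\g$ is simply laced, and the first with $\beta=-\vartheta$ otherwise. The solution, for a positive short root $\beta$, is
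$$\langle e^{-\beta}\rangle=z^{\hgt\beta-1}y,\qquad\langle e^\beta\rangle=qz^{h-1-\hgt\beta}y,\qquad y=\frac{z-1}{1-qz^{h-1}}.$$
The zero weight has multiplicity $n_1$ in $\chi_\vartheta$. Put $E(z)=\sum_{a=1}^h\mu(a)z^a$, so that $E(z)=z^hE(1/z)$. Summing over the weights, we obtain
\begin{equation}\label{bazlov}
\langle\chi_\vartheta\rangle=\frac{E(z)-qz^{h-1}E(1/z)}{1-qz^{h-1}}=\frac{(1-q/z)E(z)}{1-qz^{h-1}}.
\end{equation}

Now $K=G\prod_{\alpha>0}(1-e^\alpha)(1-ze^{-\alpha})$, where
$$G=\prod_{\alpha\in\Delta}\prod_{m\geq0}\frac{1-q^{m+1}e^\alpha}{1-zq^me^\alpha}$$
is Weyl invariant. Symmetrizing with Macdonald's identity \cite{M} gives $\langle\chi_\vartheta\rangle=\int\chi_\vartheta G/\int G$, with integrals over the compact group. At $z=q$ we have $G=1$ and $z\partial_zG=\sum_{m,r\geq1}\sum_\alpha q^{mr}e^{r\alpha}$. Applying $z\partial_z$ to \eqref{bazlov} at $z=q$ therefore yields
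$$\sum_jc(\vartheta,j)q^j=\frac{E(q)}{1-q^h}.\qedhere$$
\end{proof}

\section{Zeros of the determinants of $\cW$-algebras}\label{sec:zeros}

\subsection{Transport through the coset}
Let $\g$ be simply laced, and let $U(\kappa)$ be the commutant in Theorem \ref{thm:acl}. It inherits a real form from the split real form of $\g$. Its invariant form is the restriction of the form on $V(\kappa)\otimes L_1(\g)$. Since $\ch L_1(\g)=\varphi^{-\ell}\sum_{\gamma\in Q}e^\gamma q^{|\gamma|^2/2}$, the graded multiplicity of $\chi_\lambda$, or of its dual, in $L_1(\g)$ is
\begin{equation}\label{blam}
b_\lambda=\varphi^{-\ell}\sum_w\epsilon(w)q^{|w(\lambda+\rho)-\rho|^2/2}=q^{|\lambda|^2/2}(1+O(q)).
\end{equation}

\begin{thm}\label{thm:cosetzeros}
The real forms of the spaces $U(\kappa)[n]$ form a real analytic vector bundle over $\kappa>0$. The order of vanishing of its Gram determinant at $\kappa$ is the coefficient of $q^n$ in
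$$\sum_{C(\lambda)=2\kappa j}c(\lambda,j)\,q^j\,b_\lambda.$$
\end{thm}

\begin{proof}
As in \cite{CLI}, we describe the commutant by means of the zero mode $\Omega$ of the diagonal Sugawara field. Let $M$ be a submodule of $V(\kappa)$. On a composition factor of $M\otimes L_1(\g)$ of highest weight $\nu$, the eigenvalues of $\Omega$ lie in
$$\frac{C(\nu)}{2(\kappa+1)}+\mathbb Z_{\geq0}.$$
They are nonnegative, and $0$ occurs only on the top of a factor with $\nu=0$. Positive modes lower the eigenvalue, so the generalized kernel of $\Omega$ is exactly the space of vectors killed by the nonnegative modes of the diagonal currents.

When an irreducible character is expanded in characters of Weyl modules, every term after the first has a larger lowest eigenvalue of $\Omega$. The vacuum Weyl module can therefore occur only as the first term. Hence
\begin{equation}\label{kerchar}
\ch(\text{generalized kernel of }\Omega)=\text{coefficient of }\chi_0\text{ in }\frac{\ch M}{\ch V}\,\ch L_1(\g).
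\end{equation}

For $M=V(\kappa)$ the right side is independent of $\kappa$. So in each weight the spectral projection $P$ of $\Omega$ for the eigenvalue $0$ is a rational function of $\kappa$ with no pole on $\kappa>0$. It is real and self-adjoint, and its image is $U(\kappa)$. This proves the first assertion.

Expand $P$ at $\kappa+\varepsilon$. It splits $V_A\otimes L_1(\g)$ orthogonally, with one summand the deformation $U_A$ of $U(\kappa)$. The form on $L_1(\g)$ is nondegenerate, so
$$U_A^\sharp/U_A=P\big(T(\kappa)\otimes L_1(\g)\big).$$
The required order is the length of this module in weight $n$. Apply \eqref{kerchar} to the layers of $T(\kappa)$, and use Lemma \ref{lem:gk}.
\end{proof}

\subsection{Transport through Drinfeld-Sokolov reduction}
Now let $\g$ be arbitrary. The algebras $\cW(t)$ form a family over $\mathbb R[t^{\pm1}]$ with a PBW basis.

\begin{thm}\label{thm:dszeros}
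Suppose that $0<r^\vee t<1/(h-1)$. The order of vanishing at $t$ of the Gram determinant of weight $n$ is the coefficient of $q^n$ in
\begin{equation}\label{dssum}
\ch\cW\cdot\sum_{C(\lambda)=2tj}c(\lambda,j)\,q^j\,\chi_\lambda(q^{-\rho^\vee}).
\end{equation}
The term indexed by $(\lambda,j)$ begins with $c(\lambda,j)q^{j-\hgt\lambda}$.
\end{thm}

\begin{proof}
The hypothesis of Theorem \ref{thm:ar} holds, because the numbers occurring there lie strictly between $0$ and $1$. So $H^i$ vanishes for $i\neq0$ on the layers of $T(t)$, and hence on $T(t)$. It also vanishes on $V_A^\sharp/\varepsilon V_A^\sharp$, which is the dual module $V(t)^*$. The cohomology of $V_A$ is the deformation $\cW_A$ of $\cW(t)$, in degree zero. It follows that $\Lambda=H(V_A^\sharp)$ is torsion-free, that $\Lambda/\varepsilon\Lambda=H(V(t)^*)$, and that there is an exact sequence
$$0\to\cW_A\to\Lambda\to H(T(t))\to0.$$

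By the Euler-Poincar\'e principle \cite{FKW}, $H$ replaces the Weyl character $q^j\chi_\lambda\ch V$ by $q^j\chi_\lambda(q^{-\rho^\vee})\ch\cW$. For the pairs $(\lambda,j)$ that occur,
$$j-\hgt\lambda=\frac{C(\lambda)}{2t}-\hgt\lambda\geq\Big(\frac1{r^\vee t}-1\Big)\hgt\lambda,$$
which is positive and tends to infinity with $\lambda$. By Lemma \ref{lem:gk}, the character of $H(T(t))$ is thus \eqref{dssum}, and it is supported in positive weights.

It remains to identify $\Lambda$ with the dual lattice $\cW_A^\sharp$. The lattice $\Lambda\subseteq\cW_A[\varepsilon^{-1}]$ is stable under $\cW_A$ and has weight zero part $A\cdot1$, so $\Lambda\subseteq\cW_A^\sharp$. Consider the induced map
$$H(V(t)^*)=\Lambda/\varepsilon\Lambda\longrightarrow\cW_A^\sharp/\varepsilon\cW_A^\sharp.$$
It is injective in weight zero. If its kernel were nonzero, a vector of least weight in the kernel would have positive weight and be killed by all modes that lower the weight. But $V(t)^*$ embeds in a dual Verma module. By Theorem \ref{thm:ar}, $H(V(t)^*)$ embeds in the contragredient of a Verma module, which has no such vector. So the map is injective. The ranks agree in each weight, and hence $\Lambda=\cW_A^\sharp$.
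\end{proof}

\section{Simply laced types}\label{sec:ade}

In this section and the next, $\g$ is simply laced, and $t,\kappa,u$ are related by \eqref{tu}. By Theorem \ref{thm:cosetzeros}, a pair $(\lambda,i)$ contributes to the zeros only at the parameter $u'=2hi/C(\lambda)$, and only in weights at least $i+|\lambda|^2/2$. In the region $u'\geq u$ this has two consequences.
\begin{enumerate}
\item[(a)] The pair $(\vartheta,i)$ contributes at $u'=i$. It first contributes in weight $i+1$, with multiplicity $\mu(i)$. All its contributions are divisible by $\mu(i)$.
\item[(b)] A pair with $\lambda\neq\vartheta$ has $|\lambda|^2\geq4$. It contributes only in weights at least
$$u+2+u\,\frac{C(\lambda)-2h}{2h}.$$
\end{enumerate}
In (b) we have $C(\lambda)-2h\geq4$ by \eqref{casgap}. In types $E_6,E_7,E_8$ the least value of $C(\lambda)$ is $36,56,96$, attained on the representations of dimension $650,1539,3875$. So in type $E$ we even have $C(\lambda)-2h\geq h$.

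\begin{thm}\label{thm:ade}
Suppose that $\overline{\cW}(t)$ has a weight-based graded unitary structure and that $u\geq h-1$. In type $D_{2p}$, suppose also that $u\notin(\frac{3h}2-2,\frac{3h}2)$. Then $u$ is an integer congruent to an exponent of $\g$ modulo $h$.
\end{thm}

\begin{proof}
Assume not, and let $j$ be the least integer greater than $u$ with $\mu(j)\neq0$. Then $j\geq h$. Consecutive integers in the support of $\mu$ differ by at most $\gamma$, where $\gamma=2$ in types $A,D$ and $\gamma=6$ in type $E$. Hence $j<u+\gamma$.

Suppose first that $\mu(j)=1$, and set $n=j+1$. Since $u\geq h-1$, the bound in (b) is at least $u+\gamma+1$, which exceeds $n$. By (a), in the region $u'\geq u$ the determinants of weight less than $n$ have no zeros. The determinant of weight $n$ has a single simple zero, at $u'=j$.

Suppose next that $\mu(j)=2$. Then $\g$ has type $D_{2p}$ and $j\equiv h/2\pmod h$. Our hypothesis gives $j\geq5h/2$, so $u>3h/2$. Set $n=j+3$. The bound in (b) exceeds $u+5$, and so exceeds $n$. We have $\mu(j+1)=0$ and $\mu(j+2)=1$. By (a), the zeros of the determinant of weight $n$ are one of even order at $u'=j$ and a simple one at $u'=j+2$.

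In both cases the form at $u$ is nondegenerate through weight $n$. Moreover, in the region $u'>u$ there are no zeros in weights at most $h$, and there is an odd number of zeros in weight $n$. By Lemma \ref{lem:gu}, $U(\kappa)$ is $n$-positive. By Lemma \ref{lem:limit}, so is $U(\kappa')$ for small $\kappa'>0$. Their signs agree in weights at most $h$ and differ in weight $n$. This contradicts Lemma \ref{lem:compare}.
\end{proof}

For $\sln_3$, the condition $u\geq2$ is the bound $c\leq-22/5$, which follows from graded unitarity in weight $4$ \cite{BK}. For $\sln_2$ there is no condition.

\begin{cor}\label{cor:ade}
Under the hypotheses of Theorem \ref{thm:ade}, the numerator of $t$ in lowest terms divides $h$. In particular, if $\overline{\cW}(t)$ is a minimal model, its level is boundary admissible. If $\g=E_8$, or if $\g=\sln_N$ with $N$ prime, then $\overline{\cW}(t)$ is necessarily the $(h,h+u)$ minimal model, with $u$ prime to $h$.
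\end{cor}

\begin{proof}
We have $t=h/(h+u)$ with $u\in\mathbb Z$, whereas at an admissible level the numerator is at least $h$. In the last two cases all exponents are prime to $h$.
\end{proof}

\begin{remark}
The hypotheses on $u$ hold in every type when $t\leq2/5$. Levels $t=b/q$ with $b\nmid h$, such as $b=20$ or $24$ for $E_8$, have also been attached to Argyres-Douglas theories \cite{XYY}. Suppose that $b,q$ are coprime and $t\leq 2/5$. If the vertex algebra of such a theory is $\overline{\cW}(t)$, then its $R$-filtration is not weight-based.
\end{remark}

\begin{remark}
Let $u$ be an integer with $\mu(u)\neq0$. By (a) and (b), the determinants of weight at most $u$ have the same signs as for small $t$, and the form degenerates in weight $u+1$. So Lemma \ref{lem:gu} cannot exclude any of the levels left by Theorem \ref{thm:ade}.
\end{remark}

For type $A$ with the usual degrees, the range can be enlarged and more levels can be removed.

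\begin{thm}\label{thm:typeA}
Let $\g=\sln_N$ with $N\geq3$, and let $u\geq2$. Suppose that $\overline{\cW}(t)$ has a weight-based graded unitary structure with degrees $R_i=m_i$. Then $u$ is an integer, $N\nmid u$, and $u\nmid N$.
\end{thm}

\begin{proof}
Put $\cV=\overline{\cW}(t)$. Theorem \ref{thm:ade} shows that $u$ is not a multiple of $N$, and that $u$ is an integer if $u\geq N-1$.

Suppose that $2<u<N-1$ and $u\notin\mathbb Z$. Let $n=\lceil u\rceil+1$, so that $4\leq n\leq N$. Let $s_j$ and $s'_j$ be the signs for the real forms of $U(\kappa)$ and $U(\kappa')$, with $\kappa'$ small. The bound in (b) exceeds $u+2>n$. So the form at $u$ is nondegenerate through weight $n$, and (a) gives
\begin{equation}\label{flip}
s_3=s_3',\qquad s_n=-s'_n.
\end{equation}

The diagram automorphism induces an involution $\sigma$ of $\cW(t)$. It acts on the generator of weight $d$ by $(-1)^d$, modulo products and derivatives. At every noncritical level, the algebra is generated by $L$ and the quasi-primary field of weight $3$ \cite{ALY}. Here this field has nonzero norm, so an automorphism of $\cV$ fixing $L$ multiplies it by $\pm1$, and therefore equals $1$ or $\sigma$. Hence $\tau$ differs from the conjugation of $U(\kappa)$ by $1$ or $\sigma$.

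Lemmas \ref{lem:change} and \ref{lem:gu} now give $s_j=\prod_d((-1)^{d-1}(\pm1)^d)^{N_d(j)}$ for $j\leq n$. In other words,
$$s_j=\prod_d(-\eta^d)^{N_d(j)}\qquad\text{for some }\eta=\pm1.$$
The same argument, with Lemma \ref{lem:limit} in place of Lemma \ref{lem:gu}, gives the same formula for $s'_j$ with some sign $\eta'$. Taking $j=3$ yields $\eta=s_3=s_3'=\eta'$. Thus $s_n=s'_n$, contrary to \eqref{flip}. So $u$ is an integer.

Finally, suppose that $u=M$ is a proper divisor of $N$. By Theorem \ref{thm:lin}, $\cV$ is the simple $\cW$-algebra of $\sln_M$ whose parameter in \eqref{tu} is $N$. In particular, every element of weight $d>M$ is a sum of derivatives and of normally ordered products of elements of positive weight. Since $R_i=m_i$, we have $\cV[a]\subseteq F_{a-1}$ for all $a>0$. It follows that $\cV[d]\subseteq F_{d-2}$ for $d>M$, so the generators of weight greater than $M$ have class zero in $\gr^F\cV$. The structure is therefore weight-based for $\sln_M$. As $N\equiv0\pmod M$, this contradicts Theorem \ref{thm:ade} for $\sln_M$.
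\end{proof}

\section{Irrational levels}\label{sec:irr}

When $u<h-1$, sign changes in weights at most $h$ may be compensated by the choice of degrees. To exclude irrational levels in this range as well, we use determinants of large weight.

\begin{thm}\label{thm:rational}
Let $\g$ be simply laced. If $\cW_k(\g)\neq\mathbb C$ has a weight-based graded unitary structure, then $k$ and $c$ are rational.
\end{thm}

\begin{proof}
Suppose that $t\in(0,1)$ is irrational. By Theorem \ref{thm:cosetzeros} the form on $\cW(t)$ is nondegenerate. Let $z_n$ be the number of zeros in $(0,\kappa)$ of the determinant of weight $n$, counted with multiplicity. Lemmas \ref{lem:gu}--\ref{lem:compare} give a set $S$, independent of $n$, with $z_n\equiv\sum_{d\in S}N_d(n)\pmod2$. By \eqref{chW} and \eqref{Nd},
\begin{equation}\label{parity}
\varphi^\ell\sum_nz_nq^n\equiv\sum_wq^{h_w}\sum_{d\in S}\sum_{a\geq d}\frac{q^a}{1-q^a}\pmod2.
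\end{equation}

{\it Step 1: The left side.} Extend $\chi_\nu$ and $b_\nu$ to all $\nu\in Q$ by their alternating sum formulas. Then $\sum_\alpha e^{r\alpha}=\sum_\alpha\chi_{-r\alpha}$ and $C(-r\alpha)=2r(r-\hgt\alpha)$. Writing $j=rm$ in \eqref{clj}, we see from Theorem \ref{thm:cosetzeros} that the left side of \eqref{parity} equals
$$\sum_{\substack{\alpha\in\Delta,\ r,m\geq1\\0<r-\hgt\alpha<\kappa m}}\ \sum_w\epsilon(w)\,q^{rm+|w(\rho-r\alpha)-\rho|^2/2}.$$
Substitute $\beta=w\alpha$ and $s=m+r-\hgt\alpha+\hgt\beta$. The exponent becomes $h_w+rs$. The conditions on $r\geq1$ and $s\in\mathbb Z$ become
$$r>(w\rho,\beta),\qquad r-ts<(w\rho-t\rho,\beta).$$

For large $n$, the terms with $r<h$ contribute a periodic function of $n$ to the coefficient of $q^n$. For $r\geq h$ the first condition is automatic. The number of roots satisfying the second is $f_w(r-ts)$, where
$$f_w(x)=\#\{\beta\in\Delta\mid x<(w\rho-t\rho,\beta)\}.$$
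If $|x|\geq2h$, this number is $0$ or $|\Delta|$, and hence even.

{\it Step 2: A parity condition.} The coefficient of $q^m$ in $\sum_{a\geq d}q^a/(1-q^a)$ differs from the number of divisors of $m$ by a periodic function. The number of divisors is even unless $m$ is a square. Call $n$ {\it good} if none of the numbers $n-h_w$ is a square, and put
$$\Phi(n)=\sum_w\ \sum_{\substack{r,s\geq1,\ rs=n-h_w\\|r-ts|<2h}}f_w(r-ts).$$
By \eqref{parity}, $\Phi$ agrees modulo $2$ with a periodic function at all large good $n$. All but $O(\sqrt B)$ of the integers up to $B$ are good and give an empty sum. So this periodic function is zero, and $\Phi(n)$ is even for every large good $n$.

{\it Step 3: A contradiction.} Attach a different odd prime to each value of $h_w$, and let $P$ be their product. Choose $\nu$ so that each $\nu-h_w$ is a nonresidue modulo the corresponding prime. Every $n\equiv\nu\pmod P$ is then good. Since $t$ is irrational, there are infinitely many pairs of positive integers with
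$$r\equiv\nu,\quad s\equiv1\pmod P,\qquad(h-2)(1-t)<r-ts<(h-1)(1-t).$$
For such a pair $n=rs$ is good. Also $f_1(r-ts)=1$, because only the highest root is counted.

We claim that for large $s$ there is no other term in $\Phi(n)$. Suppose that $r's'+h_w=rs$ and $|r'-ts'|<2h$. Then $ts'^2+O(s')=ts^2+O(s)$, so $s'-s$ and $r'-r$ are bounded independently of $s$. Hence $(r'-r)s+(s'-s)r$ is bounded. Dividing by $s$ gives
$$(r'-r)+t(s'-s)=O(1/s).$$
As $t$ is irrational, this forces $r'=r$ and $s'=s$ when $s$ is large. Then $h_w=0$, so $w=1$. Thus $\Phi(n)=1$, contrary to Step 2.
\end{proof}

\section{Non-simply laced types}\label{sec:nsl}

When there are two root lengths, $\vartheta$ is no longer the highest root. The boundary admissible singular vectors lie in the adjoint representation, so they are no longer the first to appear.

\begin{thm}\label{thm:nsl}
Let $\g$ be non-simply laced, and let $0<r^\vee t<1/(h+1)$. If $\overline{\cW}(t)$ has a weight-based graded unitary structure, then
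$$t=\frac{h}{r^\vee v},$$
where $v$ is an integer whose residue modulo $h$ occurs in \eqref{short}. In particular, $k$ is not admissible.
\end{thm}

\begin{proof}
Put $v=h/(r^\vee t)=C(\vartheta)/(2t)$, so that $v>h(h+1)$. Suppose that $v$ is not an integer in the support of $\mu$. Let $j$ be the least integer greater than $v$ with $\mu(j)\neq0$. Then $j\leq v+h$ and $\mu(j)=1$. Set $n=j-\hgt\vartheta$, which is greater than $h$.

We apply Theorem \ref{thm:dszeros} at every $t'\in(0,t]$. By Lemma \ref{lem:mu}, a pair $(\vartheta,i)$ contributes only if $i\geq j$, and then only in weights at least $i-\hgt\vartheta$. By \eqref{casgap}, a pair with $\lambda\neq\vartheta$ contributes only in weights at least
\begin{align*}
\frac{C(\lambda)}{2t}-\hgt\lambda&\geq v-\hgt\vartheta+\Big(\frac1{r^\vee t}-1\Big)\hgt(\lambda-\vartheta)\\
&>v-\hgt\vartheta+h\ \geq\ n.
\end{align*}
So the determinants of weight less than $n$ have no zeros on $(0,t]$. The determinant of weight $n$ has a single simple zero, at $h/(r^\vee j)<t$. Lemmas \ref{lem:gu}--\ref{lem:compare} give a contradiction, as in Theorem \ref{thm:ade}.

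For the last assertion, the numerator of $t$ divides the integer $h/r^\vee$, which is less than $h^\vee$. At an admissible level the numerator is at least $h^\vee$.
\end{proof}

\begin{cor}
Let $\g$ be non-simply laced. There is a constant $c_\g$ such that no minimal model $\cW_k(\g)$ with $c<c_\g$ has a weight-based graded unitary structure. At the boundary admissible levels $k+h^\vee=h^\vee/q$, there is no such structure once $q>r^\vee h^\vee(h+1)$.
\end{cor}

\begin{proof}
By \eqref{ct}, if $c$ is sufficiently negative then $t$ is either small or large. Theorem \ref{thm:ff} exchanges these two cases, and it takes nondegenerate admissible levels to nondegenerate admissible levels. Apply Theorem \ref{thm:nsl} to $\g$ or to its Langlands dual.
\end{proof}

\begin{remark}
Boundary admissible $\cW$-algebras of non-simply laced type have been attached to twisted Argyres-Douglas theories \cite{WX}. The corollary does not contradict this identification. It shows that, if the identification is correct, then for large $q$ the $R$-filtration cannot be obtained by assigning degrees to the $\ell$ strong generators.
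\end{remark}

\begin{thebibliography}{ABLR}

\bibitem[AFO]{AFO} M. Aganagic, E. Frenkel and A. Okounkov, \textit{Quantum $q$-Langlands correspondence}, Trans. Moscow Math. Soc. 79 (2018).

\bibitem[ABLR]{ABLR} A. Arabi Ardehali, C. Beem, M. Lemos and L. Rastelli, \textit{Graded unitarity in the SCFT/VOA correspondence}, arXiv:2507.23781.

\bibitem[ArI]{ArI} T. Arakawa, \textit{Representation theory of $\cW$-algebras}, Invent. Math. 169 (2007).

\bibitem[ArII]{ArII} T. Arakawa, \textit{Rationality of $\cW$-algebras: principal nilpotent cases}, Ann. of Math. 182 (2015).

\bibitem[ACL]{ACL} T. Arakawa, T. Creutzig and A. Linshaw, \textit{$\cW$-algebras as coset vertex algebras}, Invent. Math. 218 (2019).

\bibitem[ALY]{ALY} T. Arakawa, C. H. Lam and H. Yamada, \textit{Parafermion vertex operator algebras and $\cW$-algebras}, Trans. Amer. Math. Soc. 371 (2019).

\bibitem[Ba]{Ba} Y. Bazlov, \textit{Graded multiplicities in the exterior algebra}, Adv. Math. 158 (2001).

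\bibitem[BG]{BG} C. Beem and N. Garner, \textit{On the semi-infinite cohomology of graded-unitary vertex algebras}, preprint (2025).

\bibitem[BK]{BK} C. Beem and H. Kulkarni, \textit{Towards a classification of graded unitary $\cW_3$ algebras}, arXiv:2602.15944.

\bibitem[B-R]{B-R} C. Beem, M. Lemos, P. Liendo, W. Peelaers, L. Rastelli and B. van Rees, \textit{Infinite chiral symmetry in four dimensions}, Comm. Math. Phys. 336 (2015).

\bibitem[BW]{BW} P. Bowcock and G. Watts, \textit{On the classification of quantum $\cW$-algebras}, Nucl. Phys. B 379 (1992).

\bibitem[CS]{CS} C. C\'ordova and S.-H. Shao, \textit{Schur indices, BPS particles, and Argyres-Douglas theories}, arXiv:1506.00265.

\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \textit{Cosets of affine vertex algebras inside larger structures}, J. Algebra 517 (2019).

\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \textit{Trialities of $\cW$-algebras}, Camb. J. Math. 10 (2022).

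\bibitem[FF]{FF} B. Feigin and E. Frenkel, \textit{Duality in $\cW$-algebras}, Int. Math. Res. Not. (1991).

\bibitem[FBZ]{FBZ} E. Frenkel and D. Ben-Zvi, \textit{Vertex algebras and algebraic curves}, 2nd ed., Amer. Math. Soc., 2004.

\bibitem[FKW]{FKW} E. Frenkel, V. Kac and M. Wakimoto, \textit{Characters and fusion rules for $\cW$-algebras via quantized Drinfeld-Sokolov reduction}, Comm. Math. Phys. 147 (1992).

\bibitem[GG]{GG} M. Gaberdiel and R. Gopakumar, \textit{Triality in minimal model holography}, JHEP 07 (2012) 127.

\bibitem[GK]{GK} M. Gorelik and V. Kac, \textit{On simplicity of vacuum modules}, Adv. Math. 211 (2007).

\bibitem[I]{I} B. Ion, \textit{The Cherednik kernel and generalized exponents}, Int. Math. Res. Not. (2004).

\bibitem[KK]{KK} V. Kac and D. Kazhdan, \textit{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979).

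\bibitem[Ko]{Ko} B. Kostant, \textit{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. 81 (1959).

\bibitem[Ku]{Ku} H. Kulkarni, \textit{Graded unitarity constraints on simply-laced affine Kac-Moody algebras}, arXiv:2611.17403.

\bibitem[LiI]{LiI} H. Li, \textit{Symmetric invariant bilinear forms on vertex operator algebras}, J. Pure Appl. Algebra 96 (1994).

\bibitem[LiII]{LiII} H. Li, \textit{Abelianizing vertex algebras}, Comm. Math. Phys. 259 (2005).

\bibitem[L]{L} A. Linshaw, \textit{Universal two-parameter $\cW_\infty$-algebra and vertex algebras of type $\cW(2,3,\dots,N)$}, Compos. Math. 157 (2021).

\bibitem[M]{M} I. G. Macdonald, \textit{The Poincar\'e series of a Coxeter group}, Math. Ann. 199 (1972).

\bibitem[S]{S} J. Song, \textit{Macdonald index and chiral algebra}, arXiv:1612.08956.

\bibitem[WX]{WX} Y. Wang and D. Xie, \textit{Codimension-two defects and Argyres-Douglas theories from outer-automorphism twist}, Phys. Rev. D 100 (2019).

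\bibitem[XY]{XY} D. Xie and W. Yan, \textit{Schur sector of Argyres-Douglas theory and $W$-algebra}, arXiv:1904.09094.

\bibitem[XYY]{XYY} D. Xie, W. Yan and S.-T. Yau, \textit{Chiral algebra of Argyres-Douglas theory from M5 brane}, arXiv:1604.02155.

\end{thebibliography}

\end{document}
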